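# EXACT HITTING TIMES OF QUANTUM WALKS ON EMBEDDED HYPERCUBES

Claude

*Autonomous unpublished manuscript*

**Abstract.** Makmal, Zhu, Manzano, Tiersch and Briegel gave numerical evidence, for two families of graphs, that the expected hitting time of the Grover walk on the $d$-dimensional hypercube (HC) stays subexponential when the same graph is attached to every vertex. Here we compute this hitting time exactly for every finite attached graph. It depends only on the degree $p$ of the HC vertices, on an integer $R$ counting the frequencies of the attached graph, and on bipartiteness. It is asymptotic to $\frac{\pi^{3/2}}{4}pR\sqrt d$, uniformly in the graph. This proves the exponential speedup, and gives $\frac{\pi^{3/2}}{4}d^{3/2}-d+O(\sqrt d)$ for the bare HC. We further prove that penetrating $m$ levels of concatenated HCs takes expected time $\Theta(d^{(5m+3)/2})$, and that one fixed graph attached only to the starting corner can make the quantum walk exponentially slower than the classical one.

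## 1. Introduction

Quantum walks can cross certain graphs much faster than random walks do (see the reviews [1, 2]). The standard discrete-time example is the HC, where a classical walker needs about $2^d$ steps to reach the opposite corner.

In the *measured* quantum walk, the target is tested after every step. Kempe [3] proved that this walk stops within $O(d)$ steps with probability $\Omega(1/(d\log^2 d))$. Mulherkar [4] recently improved this to $\Omega(1/d)$, so that $O(d^2)$ steps suffice if the walk is restarted. These bounds do not control the *expected* hitting time of a single run, which is sensitive to very slowly decaying states. For that quantity, Yamasaki, Kobayashi and Imai [5] conjectured the bound $O(d^2)$ and reported the fit $1.25\,d^{3/2}$. Krovi and Brun [6] also observed polynomial growth.

Makmal et al. [7] asked whether the speedup survives when the HC is embedded in a larger graph. They derived the classical hitting time for all local embeddings and simulated the quantum walk for "tails" and "concatenated HCs". They also asked how the quantum hitting time is related to the dimension $D_{\rm red}$ of the symmetry-reduced Hilbert space. A later paper [8] gave numerical evidence of a speedup for some nonsymmetric and nonlocal embeddings. We know of no earlier proof of a subexponential bound on the expected hitting time, even for the bare HC.

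In this paper we prove three results.

**(a)** If a copy of an arbitrary finite graph is attached to every HC vertex, the expected hitting time is given by the exact formula (10), with the asymptotics (13).

**(b)** For fixed $m$, the expected time to penetrate $m$ levels of concatenated HCs is $\Theta(d^{(5m+3)/2})$.

**(c)** If a fixed graph is attached only to the starting vertex, the expected hitting time can be $\Omega(4^d/d^4)$.

All three follow from one identity, Eq. (5), which expresses the hitting time through the poles and zeros of a Green function. Its derivation starts from known tools. These are the renewal equation for first detection [9, 10], the inner function whose degree is the expected *return* time [9], and the spectral correspondence of Szegedy [11]. The level sets of that inner function are the spectra of Clark's rank-one perturbations [12]. The closest earlier formula is that of Liu et al. [13], who express the mean transition time through the complex poles of the detection amplitude. Eq. (5) involves only real spectral data, and this is what lets us sum it. The elimination of the attached graphs follows Schenker and Aizenman [14].

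Section 2 fixes notation and Section 3 recalls the classical hitting time. Section 4 treats the quantum walk. After the preliminaries in Section 4.1, result (a) is derived in Section 4.2 and applied in Section 4.3. Results (b) and (c) are in Sections 4.4 and 4.5, and Section 5 concludes. The longer derivations are in the appendices.

## 2. Notation

The walk takes place on a finite connected undirected graph with adjacency matrix $A$ and diagonal degree matrix $D$. A self-loop adds one to the diagonal of both. The walk starts at a vertex $s$ and stops at a vertex $f\ne s$. Its expected hitting time is $\sum_t t\Pr(t)$, where $\Pr(t)$ is the probability of stopping at step $t$. We write $\tau_{\rm cl}$ in the classical case and $\tau$ in the quantum case.

Let $G$ be any finite graph, possibly depending on $d$. Join it to an extra vertex, the root, by $l$ edges ("legs"), so that the combined graph $G^*$ is connected. A *uniform embedding* glues a copy of $G^*$ by its root to each HC vertex. The HC vertices then have degree $p=d+l$. Unless stated otherwise, $s=(0\dots0)$ and $f=(1\dots1)$. An empty $G$ gives the bare HC.

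Let $A_G$ and $D_G$ be the blocks of $A$ and $D$ on one copy of $G$, and let the vector $\mathbf l$ count the legs at each vertex of $G$. Diagonalizing $D_G^{-1/2}A_GD_G^{-1/2}$ gives

$$
F(x):=\frac1d\Big(px-\mathbf l^{\mathsf T}(xD_G-A_G)^{-1}\mathbf l\Big)=\frac pd\,x-\sum_{i=1}^{R-1}\frac{c_i}{x-\theta_i},\tag{1}
$$

with distinct real $\theta_i$ and $c_i>0$. This defines $R$. Thus $R-1$ is the number of distinct eigenvalues of that matrix whose eigenspace is not orthogonal to $D_G^{-1/2}\mathbf l$, and $1\le R\le |V(G)|+1$. We put $\beta=1$ if $G^*$ is bipartite (which excludes loops), and $\beta=0$ otherwise.

For $k\in\mathbb Z$ we set

$$
\lambda_k=1-\frac{2k}{d},\qquad w_k=2^{-d}\binom dk,\qquad \eta_k=\sum_{j-k\ \rm odd}\frac{w_j}{\lambda_k-\lambda_j}.\tag{2}
$$

Sums over $k$ run from $0$ to $d$ unless indicated. The letters $c,C$ denote positive constants independent of $d$.

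## 3. Classical hitting time

On the bare HC the classical hitting time satisfies $2^d-1\le\tau_{\rm ord}<3\cdot2^d$ [5]. For a local embedding, let $e_k$ be the sum of the degrees in $G^*$, averaged over the HC vertices of Hamming weight $k$. It is shown in [7] that

$$
\tau_{\rm cl}=\sum_{k=0}^{d-1}\binom{d-1}{k}^{-1}\sum_{j=0}^k\binom dj\Big(1+\frac{e_j}{d}\Big).\tag{3}
$$

For a uniform embedding all $e_k$ have the same value $e$, so $\tau_{\rm cl}=(1+e/d)\,\tau_{\rm ord}$. Eq. (10) below is the quantum counterpart of this formula.

## 4. Quantum walk

### 4.1 Preliminaries

#### 4.1.1 The walk unitary

The Hilbert space has one basis state for each vertex and each outgoing edge at that vertex. Let $|v\rangle$ be the uniform superposition of the states at $v$, and let $J$ be the isometry $e_v\mapsto|v\rangle$. One step of the walk is
$$U=S\,(2JJ^\dagger-1).$$
The second factor is the Grover coin. The shift $S$ reverses each edge and fixes each loop. On regular graphs this is the walk simulated in [6, 7], but we do not need regularity.

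The walker starts in $|s\rangle$, and after each step we measure whether it is at $f$. Since the coin at $f$ never acts, we delete the loops and the attached graph at $f$. In all our examples $f$ then has degree $d$, and the automorphisms fixing $s$ and $f$ permute the edges at $f$ transitively. The component arriving at $f$ is therefore always a multiple of $|f\rangle$. Hence

$$
\Pr(t)=\phi_t^2,\qquad \phi_t=\langle f|UN^{t-1}|s\rangle\in\mathbb R,\qquad N=(1-|f\rangle\langle f|)\,U .
$$

#### 4.1.2 The hitting time as a sum over two spectra

Put $T=D^{-1/2}AD^{-1/2}$ and

$$
g(x)=\big[(x-T)^{-1}\big]_{ff},\qquad h(x)=\big[(x-T)^{-1}\big]_{fs}.\tag{4}
$$

The poles of $g$ are simple, lie in $[-1,1]$ and have positive residues. There is exactly one zero between consecutive poles, and there are no other zeros. Every pole of $h$ is simple and is a pole of $g$. In Appendix A we prove that

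$$
\tau=\frac12\sum_{g(\lambda)=\infty}{}^{\!\!\!\prime}\ \Big(\frac hg(\lambda)\Big)^2+\frac12\sum_{g(\mu)=0}(1-\mu^2)\,h(\mu)^2 ,\tag{5}
$$

where the prime means that a pole at $\pm1$ is counted with weight $\frac12$.

A quantum walker may also never arrive, because of dark states [15]. Appendix A shows that $\sum_t\Pr(t)=1$ whenever

$$
(\lambda D-A)u=0\ \text{ and }\ u(f)=0\quad\Longrightarrow\quad u(s)=0 .\tag{6}
$$

We verify (6) in every case below.

It is sometimes convenient to restore $n$ loops at $f$. Let $\hat g,\hat h$ be the $(f,f)$ and $(f,s)$ entries of $\mathcal G=d\,(xD-A)^{-1}$ for the graph with these loops. Removing the loops adds $n(1-x)$ to the $(f,f)$ entry of $xD-A$. The rank-one update formula gives

$$
\frac1g=\frac1{\hat g}+\frac nd(1-x),\qquad \frac hg=\sqrt{\frac{\deg s}{d}}\ \frac{\hat h}{\hat g}.\tag{7}
$$

In particular, $g$ and $\hat g$ have the same zeros, and $h=\sqrt{\deg s/d}\;\hat h$ at these zeros.

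#### 4.1.3 Mapping the embedded HC to the bare HC

Define the Krawtchouk polynomials by $K_0=1$ and
$$d\,yK_k(y)=(d-k)K_{k+1}(y)+kK_{k-1}(y),\qquad 0\le k<d .$$
Write $P=K_d$ and $Q=K_{d-1}$. These have degrees $d$ and $d-1$, opposite parities, simple real zeros, and no common zero.

For a uniform embedding and nonreal $x$, let $u$ solve $(xD-A)u=\sqrt d\,e_f$. Then $g=\sqrt d\,u(f)$ and $h=\sqrt p\,u(s)$. By symmetry, $u$ has a single value $u_k$ on the HC vertices of Hamming weight $k$.

Eliminating the copies of $G$ leaves the Krawtchouk recurrence with $y=F(x)$, so $u_k=u_0K_k(y)$. The equation at $f$ is $d(xu_d-u_{d-1})=\sqrt d$. Therefore

$$
g(x)=\frac{P(y)}{xP(y)-Q(y)},\qquad h(x)=\frac{\sqrt{p/d}}{xP(y)-Q(y)},\qquad y=F(x).\tag{8}
$$

For the bare HC we have $y=x$, and we call these functions $g_0$ and $h_0$. With $W=yP-Q$, Fourier expansion on the HC gives

$$
g_0=\frac PW=\sum_k\frac{w_k}{y-\lambda_k},\qquad h_0=\frac1W=\sum_k\frac{(-1)^kw_k}{y-\lambda_k}.\tag{9}
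$$

To verify (6), average $u$ over the permutations of the HC coordinates, which does not change $u(s)$. We have $u_d=0$, and the equation at $f$ gives $u_{d-1}=0$. There are two cases.

- If $\lambda$ is not a pole of $F$, then $\mathbf l$ is orthogonal to $\ker(\lambda D_G-A_G)$. The elimination remains valid, and the recurrence gives $u_0=0$.
- If $\lambda$ is a pole of $F$, then $\mathbf l$ is not in the range of $\lambda D_G-A_G$. The equation $(\lambda D_G-A_G)u|_G=u_0\mathbf l$ on the copy at $s$ forces $u_0=0$.

### 4.2 Uniform embeddings

Our main result is the following. *For every $d\ge1$ and every uniform embedding, the walker arrives with probability one, and*

$$
\boxed{\ \tau=\frac pd\Big(R\,a_d-\frac{1+\beta}{4}\Big)+b_d\ }\tag{10}
$$

*where*

$$
a_d=\frac12+\sum_k\Big[4(1+\lambda_k^2)\eta_k^2-2\lambda_k\eta_k\Big],\qquad b_d=d-\sum_k\Big[8\lambda_k^2\eta_k^2-2\lambda_k\eta_k\Big].\tag{11}
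$$

To derive it, we insert (8) into (5). By (1), for real $y$ the equation $F(x)=y$ has $R$ simple real solutions $X_1(y),\dots,X_R(y)$, each analytic in $y$. Clearing denominators and reading off the second coefficient gives

$$
\sum_{i=1}^RX_i(y)=\frac dp\,y+\sum_{i=1}^{R-1}\theta_i .\tag{12}
$$

Let $\rho$ run over the zeros of $P$. The zeros of $g$ are the points $X_i(\rho)$. Without the prime, the two sums in (5) are $p/d$ times

$$
S_\infty=\sum_{g(\lambda)=\infty}\frac1{P(F(\lambda))^{2}}\qquad\text{and}\qquad S_0=\sum_{\rho}\sum_{i=1}^R\frac{1-X_i(\rho)^2}{Q(\rho)^2}.
$$

We compute $S_\infty$ from the rational differential $P(F(x))^{-2}\,\mathrm d\log(1/g)$. It is regular at infinity and at the poles of $F$. Its residues at the poles of $g$ add up to $S_\infty$, and its only other singularities are the points $X_i(\rho)$.

Near such a point, use $y$ as the local coordinate. Then $1/g=-(Q/P)(1-X_iP/Q)$, so

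$$
\mathrm d\log\frac1g=\mathrm d\log Q-\mathrm d\log P-\mathrm d\Big[\frac{X_iP}{Q}+\frac12\Big(\frac{X_iP}{Q}\Big)^2+O(P^3)\Big].
$$

Multiply by $P^{-2}$. The term $P^{-2}\mathrm d\log P$ is exact and the $O(P^3)$ term becomes regular, so neither has a residue. The residue theorem gives

$$
S_\infty=\sum_{\rho}\sum_{i=1}^R\Big[-\operatorname{Res}_\rho\frac{Q'}{P^2Q}+\operatorname{Res}_\rho\frac{(X_iP/Q)'}{P^2}+\frac{X_i(\rho)^2}{Q(\rho)^2}\Big].
$$

In $S_\infty+S_0$ the terms quadratic in $X_i$ cancel, and the linear terms are summed by (12). The constant $\sum\theta_i$ contributes nothing: the function $(P/Q)'/P^2$ is even, so its residues at $\pm\rho$ cancel. Hence $S_\infty+S_0=2Ra_d+2(d/p)\,b_d$, where

$$
2a_d=\sum_\rho\Big[\frac1{Q(\rho)^2}-\operatorname{Res}_\rho\frac{Q'}{P^2Q}\Big],\qquad 2b_d=\sum_\rho\operatorname{Res}_\rho\frac{(yP/Q)'}{P^2}.
$$

These two numbers depend only on $d$. Appendix B shows that they equal (11).

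It remains to account for the prime in (5). The point $1$ is always a pole of $g$, and $-1$ is a pole exactly when $\beta=1$. At these poles $(h/g)^2=p/d$. Subtracting $(1+\beta)p/(4d)$ gives (10).

Appendix B also proves that $a_d=\frac{\pi^{3/2}}4d^{3/2}-d+O(\sqrt d)$ and $b_d=O(\sqrt d)$. Since $pR/d\ge1$,

$$
\tau=\frac{pR}{d}\Big(\frac{\pi^{3/2}}{4}\,d^{3/2}-d+O(\sqrt d)\Big),\tag{13}
$$

with an absolute constant in the error term. Moreover $d+e\ge\max(p,R)$, so Section 3 gives

$$
\frac{\tau_{\rm cl}}{\tau}\ \ge\ \frac{c\,2^d}{d^{3/2}\min(p,R)}.\tag{14}
$$

The speedup is thus exponential for every uniform embedding with subexponentially many legs, however large $G$ is.

For the bare HC we have $p=d$ and $R=\beta=1$, so

$$
\tau_{\rm bare}=d+4\sum_k(1-\lambda_k^2)\,\eta_k^2=\frac{\pi^{3/2}}{4}\,d^{3/2}-d+O(\sqrt d).\tag{15}
$$

For $d=8$, Eq. (2) gives $\eta_1=\frac{92}{105}$, $\eta_2=\frac{16}{15}$, $\eta_3=\frac45$ and $\eta_{8-k}=-\eta_k$. Hence $\tau_{\rm bare}=\frac{35144}{1575}=22.31365\ldots$, in agreement with the value $22.3137$ tabulated in [5].

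Eq. (15) proves the antipodal $O(d^2)$ conjecture of [5] and confirms the fitted exponent. The limiting constant is $\pi^{3/2}/4=1.392\ldots$ rather than $1.25$. By Markov's inequality, a single run stops with probability at least $1-\epsilon$ within $O(d^{3/2}/\epsilon)$ steps. For fixed $\epsilon$ this improves the $O(d^2)$ bound that [4] obtains with restarts.

### 4.3 Tails and concatenated HCs

Let $G$ consist of $n$ tails of length $q$, padded with loops as in [7]. Each tail contributes to (1) the corner entry of the resolvent of the same irreducible $q\times q$ tridiagonal matrix. That entry has $q$ poles, so $R=q+1$, and

$$
\tau=\frac{d+n}{d}\Big((q+1)\,a_d-\frac14\Big)+b_d .\tag{16}
$$

The approximately linear dependence on $n$ and on $q$ seen in [7] is therefore exactly affine.

In the concatenated structure, the central HC has level $0$, and each of its vertices is a corner (the root) of an HC of level $1$. For $1\le j<m$, each non-root vertex of level $j$ is the root of an HC of level $j+1$. All HCs have dimension $d$. The non-root vertices of level $m$ carry $d$ loops, so the graph is $2d$-regular.

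Eliminate the levels from the outside inward, as in Section 4.1.3. The HCs of level $j$ then obey the Krawtchouk recurrence with parameter $y_j$, where

$$
y_m=2x-1,\qquad y_{j-1}=2x-\frac{Q(y_j)}{P(y_j)},\qquad F=y_0 .\tag{17}
$$

If $y_j$ has degree $r$ as a rational function of $x$, then $y_{j-1}$ has $dr$ finite poles and one pole at infinity. Thus $R=1+d+\dots+d^m$, and for $m\ge1$

$$
\tau=2(1+d+\dots+d^m)\,a_d-\frac12+b_d\ \sim\ \frac{\pi^{3/2}}2\,d^{\,m+3/2}.\tag{18}
$$

For both families, the expressions for $D_{\rm red}$ in [7] lie between $2dR$ and $3dR$. The relation asked for there is therefore

$$
\tau=\Theta\Big(\frac{p}{\sqrt d}\,D_{\rm red}\Big).\tag{19}
$$

### 4.4 Penetrating the concatenated HCs

We now move the start and the target to the outermost corners. Let $s_0,f_0$ be opposite corners of the central HC. Let $s_j$ be the corner opposite to $s_{j-1}$ in the level-$j$ HC rooted at $s_{j-1}$, and define $f_j$ likewise. Take $s=s_m$ and $f=f_m$. The case $m=1$ was simulated in [7].

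*For every fixed $m\ge1$ and all $d\ge2$, the walker arrives with probability one, and as $d\to\infty$*

$$
\tau=\Theta\big(d^{(5m+3)/2}\big).\tag{20}
$$

The proof is in Appendix C. A classical walker must cross the last HC, so $\tau_{\rm cl}\ge2^d-1$ and the speedup is again exponential. Relation (19) fails here, since $D_{\rm red}=\Theta(d^{m+1})$. For one level, $\tau$ has order $d^4$ while $D_{\rm red}$ has order $d^2$.

### 4.5 A single attached graph

Finally we attach a fixed graph $G$ to $s=(0\dots0)$ only, with $f=(1\dots1)$. We treat both the regular convention of [7] and the loop-free convention of [8].

*(i) Let $G^*$ be any fixed connected simple graph with at least one leg. Add loops at all vertices other than $s$ to make the whole graph $(d+l)$-regular. Then $\tau\ge c\,4^d/d^4$ for large $d$, where $c$ depends on $G^*$.*

*(ii) Let $G^*$ be the complete graph on six vertices, and add no loops. Then $\tau\ge2^{1.06\,d}$ for large $d$.*

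In both cases $\tau_{\rm cl}=O(2^d)$ by (3). Condition (6) holds because, after averaging, the recurrence propagates $u_d=u_{d-1}=0$ down to $u_0=0$. So the quantum walker arrives with certainty, but its expected time exceeds the classical one by an exponential factor. The simulations in [8] concern a single pendant vertex without loops, which falls under neither case.

All terms in (5) are nonnegative, so it suffices to find one large term. After $G$ is eliminated, $(xD-A)/d$ takes the form $y-A_{\rm HC}/d-\Sigma\,e_se_s^{\mathsf T}$, with scalar functions $y(x)$ and $\Sigma(x)$ given below. Therefore

$$
\hat g=g_0+\frac{\Sigma h_0^2}{1-\Sigma g_0},\qquad \hat h=\frac{h_0}{1-\Sigma g_0},
$$

where $g_0,h_0$ are evaluated at $y$. Suppose that at $x=\mu$ we have

$$
\frac1\Sigma=g_0-\frac{h_0^2}{g_0},\tag{21}
$$

with $\Sigma,g_0,h_0$ finite and nonzero. Then $\hat g=0$ and $\hat h=h_0-g_0^2/h_0$. By (5) and (7),

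$$
\tau\ge\tfrac12(1-\mu^2)\big(g_0^2/h_0-h_0\big)^2 .\tag{22}
$$

Write $y=1-2\kappa/d$. The identity $\sum_k(-1)^k\binom dk/(k-\kappa)=d!/\prod_k(k-\kappa)$ and the reflection formula give, for $0\le\kappa\le d$,

$$
|h_0(y)|=\frac{\pi d}{2\,|\sin\pi\kappa|}\cdot\frac{2^{-d}\,d!}{\Gamma(\kappa+1)\Gamma(d-\kappa+1)} .\tag{23}
$$

Suppose $y\in[\frac12,1]$ and $\kappa$ stays a fixed distance from the integers. Then $h_0$ is exponentially small. Also $g_0=1/y+o(1)$, because the terms of (9) with $|\lambda_k|>d^{-1/4}$ have total weight at most $2e^{-\sqrt d/2}$ and denominators of modulus at least $c/d$. So the right side of (21) is $1/y+o(1)$, uniformly.

*Case (i).* Put $x=1-\varepsilon/p$, and let $L_G$ be the block of the graph Laplacian $D-A$ on $G$. It does not depend on $d$, and

$$
y=1-\varepsilon/d,\qquad d\,\Sigma=\mathbf l^{\mathsf T}(L_G-\varepsilon)^{-1}\mathbf l-l .
$$

We have $L_G\mathbf 1=\mathbf l$. The smallest eigenvalue of $L_G$ therefore satisfies $0<\varepsilon_1\le l/|V(G)|\le1$. It has a nonnegative eigenvector $v$, and $\mathbf l^{\mathsf T}v=\varepsilon_1\mathbf 1^{\mathsf T}v>0$. Hence $d\,\Sigma$ increases from $0$ to $\infty$ on $[0,\varepsilon_1)$.

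On $[\varepsilon_1/2,\varepsilon_1]$, the left side of (21) falls from order $d$ to $0$. Meanwhile $\kappa=\varepsilon/2$ stays in $[\varepsilon_1/4,\frac12]$, so the right side is $1+o(1)$. Thus (21) has a solution. At this solution $1-\mu^2\ge c/d$, and (23) gives $|h_0|\le Cd^{3/2}2^{-d}$. Now (22) proves (i).

*Case (ii).* Here $y=x$ and $d\,\Sigma=(x-\frac45)^{-1}-5x$. Put $x=\frac45+t/d$ with $1.21\le t\le1.39$. Then $\kappa=d/10-t/2$ is at distance at least $0.005$ from the integers.

Eq. (21) reads $t+o(1)=\frac54+o(1)$, so it has a solution for large $d$. By (23) and Stirling's formula, $|h_0|=2^{-(1-H)d+O(\log d)}$ there, where $H<0.469$ is the binary entropy of $0.1$. Since $2(1-H)>1.062$, Eq. (22) proves (ii).

## 5. Conclusions

We have determined the expected quantum hitting time for all uniform local embeddings of the HC. Classically, such an embedding multiplies the hitting time by $1+e/d$, which measures the volume of the attached graph. In the quantum walk the factor is asymptotically $pR/d$, which depends on its legs and its distinct frequencies.

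Together with (20), this proves the exponential speedups observed in all three scenarios of [7], and gives the exact order of growth in each. Section 4.5 shows that the speedup does not extend to all local embeddings. We have not classified the nonuniform embeddings that preserve it, and we have not treated nonlocal embeddings.

## Appendix A: The sum over two spectra

### A.1 The generating function

From $J^\dagger SJ=T$ we get $J^\dagger UJ=T$ and $(U+U^{-1})J=2JT$. Hence $J^\dagger U^tJ$ is the Chebyshev polynomial of degree $t$ in $T$. With $x=(z^{-1}+z)/2$ and $\sigma=(z^{-1}-z)/2$, summing over $t$ gives

$$
J^\dagger(1-zU)^{-1}J=\tfrac12\big(1+\sigma\,(x-T)^{-1}\big).
$$

Apply $\langle f|$ to the renewal identity $U^t|s\rangle=N^t|s\rangle+\sum_{k=1}^t\phi_kU^{t-k}|f\rangle$ and take generating functions. This yields

$$
\phi(z):=\sum_{t\ge1}\phi_tz^t=\frac{\sigma h(x)}{1+\sigma g(x)} .
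$$

The function $\phi$ is rational with square-summable coefficients, so it has no pole in the closed unit disc.

### A.2 Derivation of Eq. (5)

The function $\sigma g$ is a convex combination of functions $(1+e^{i\theta}z)/(1-e^{i\theta}z)$. It has positive real part in the disc and is imaginary on the circle. Thus

$$
B(z)=\frac{\sigma g-1}{\sigma g+1}
$$

is a nonconstant finite Blaschke product. In particular, it maps the unit circle onto itself as an unbranched covering. The substitution $z\mapsto1/z$ fixes $x$ and reverses $\sigma$, so

$$
B(1/z)=1/B(z),\qquad \phi(1/z)=\phi(z)/B(z).\tag{A1}
$$

On the circle, therefore, $\bar\phi=\phi/B$ and $|\phi|^2=\phi^2/B$.

Define $M(\alpha)=\sum_{B(\zeta)=\alpha}\phi(\zeta)^2$, with the roots counted with multiplicity. As a symmetric rational function of the roots, $M$ is rational in $\alpha$. It is bounded for $|\alpha|\le1$, because the roots then lie in the closed disc. By (A1), $M(\alpha)=\alpha^2M(1/\alpha)$. Hence $M$ is a polynomial of degree at most two.

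Parseval's identity, integration by parts and the substitution $\alpha=B(z)$ now give

$$
\tau=\frac1{2\pi i}\oint\frac{\phi\,\phi'}{B}\,\mathrm dz=\frac1{4\pi i}\oint\frac{\phi^2B'}{B^2}\,\mathrm dz=\frac1{4\pi i}\oint\frac{M(\alpha)}{\alpha^2}\,\mathrm d\alpha=\frac{M'(0)}2 .
$$

For a quadratic, $2M'(0)=M(1)-M(-1)$. So

$$
\tau=\frac14\sum_{B(\zeta)=\pm1}|\phi(\zeta)|^2 .
$$

The solutions of $B=1$ lie over the poles of $g$, and there $\phi=h/g$. A pole in $(-1,1)$ gives two points $\zeta$, and a pole at $\pm1$ gives one.

Each zero $\mu$ of $g$ gives two solutions of $B=-1$, with $|\phi|^2=(1-\mu^2)h(\mu)^2$. The only other possible solutions are $\zeta=\pm1$ with $g$ finite. There $h$ is finite and $\sigma=0$, so $\phi=0$. This proves (5).

### A.3 Arrival with probability one

Condition (6) says that $e_s$ is orthogonal to every eigenvector of $T$ that is orthogonal to $e_f$. Equivalently, $e_s=q(T)e_f$ for some polynomial $q$. Since $(U+U^{-1})J=2JT$, the state $|s\rangle$ lies in $Z=\operatorname{span}\{U^t|f\rangle:t\in\mathbb Z\}$.

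The space $Z$ is invariant under $N$. An eigenvector of $N$ with eigenvalue of modulus one is an eigenvector of $U$ orthogonal to $|f\rangle$, and hence is orthogonal to $Z$. So $N$ has spectral radius less than one on $Z$, and $N^t|s\rangle\to0$.

## Appendix B: The constants $a_d$ and $b_d$

### B.1 Exact values

Let $\nu$ run over the zeros of $Q$. The residue theorem applied to $Q'/(P^2Q)$ turns the expression for $a_d$ in Section 4.2 into

$$
2a_d=\sum_\rho Q(\rho)^{-2}+\sum_\nu P(\nu)^{-2}.\tag{B1}
$$

By (9), $P(\lambda_k)=(-1)^k$ and $W'(\lambda_k)=(-1)^k/w_k$. The functions $g_0+h_0$ and $g_0-h_0$ contain only the even and only the odd $k$, respectively. Their product therefore has simple poles, and

$$
\Delta(y):=h_0^2-g_0^2=\frac{1-P^2}{W^2}=-\sum_k\frac{4w_k\eta_k}{y-\lambda_k}.
$$

The expansion at infinity gives $\sum_k4w_k\eta_k\lambda_k=1$. Comparing residues at $\lambda_k$, and using $Q=yP-W$, gives

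$$
\frac{P'}{P}(\lambda_k)=\frac{2\eta_k}{w_k},\qquad \lambda_k\frac{Q'}{Q}(\lambda_k)=1+\frac{2\lambda_k\eta_k-1}{w_k},
$$

the second for $\lambda_k\ne0$. If $\lambda_k=0$, then $\eta_k=0$ by symmetry, and that term is absent from $\Delta$.

We have $Q(\rho)^{-2}=\Delta(\rho)$ and $P(\nu)^{-2}=1+\nu^2\Delta(\nu)$. Since $\sum\rho=0$,

$$
\sum_\rho\frac1{\rho-\lambda}=-\frac{P'}P(\lambda),\qquad\sum_\rho\frac{\rho^2}{\rho-\lambda}=d\lambda-\lambda^2\frac{P'}P(\lambda).
$$

The same identities hold for $Q$, with $d-1$ in place of $d$. Substituting into the partial fraction expansion of $\Delta$ gives

$$
\sum_\rho\Delta(\rho)=8\sum_k\eta_k^2,\qquad\sum_\rho\rho^2\Delta(\rho)=8\sum_k\lambda_k^2\eta_k^2-d,
$$
$$
\sum_\nu P(\nu)^{-2}=1+8\sum_k\lambda_k^2\eta_k^2-4\sum_k\lambda_k\eta_k .
$$

With (B1), this is the value of $a_d$ in (11).

To find $b_d$, apply (5) directly to the bare HC. All $d+1$ poles have $(h_0/g_0)^2=1$, so

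$$
\tau_{\rm bare}=\frac d2+\frac12\sum_\rho(1-\rho^2)\Delta(\rho)=d+4\sum_k(1-\lambda_k^2)\eta_k^2 .
$$

The residue calculation of Section 4.2 gives $\tau_{\rm bare}=a_d-\frac12+b_d$. Comparing the two yields the value of $b_d$ in (11).

### B.2 Asymptotics

Let $d\ge2$. For $k\in\mathbb Z$, define $\xi_k$ and $\zeta_k$ like $\eta_k$ in (2), with $w_j$ replaced by $w_j\lambda_j$ and $w_j\lambda_j^2$, respectively. On each parity class we have $\sum w_j=\frac12$ and $\sum w_j\lambda_j=0$. Hence

$$
\lambda_k\eta_k=\tfrac12+\xi_k,\qquad\lambda_k\xi_k=\zeta_k .\tag{B2}
$$

All three sequences are discrete Hilbert transforms, with kernel $d/(2n)$ on odd $n=j-k$. Since $\sum_{n\ \rm odd}e^{in\theta}/n=\pm i\pi/2$ almost everywhere, this transform multiplies $\ell^2(\mathbb Z)$ norms by exactly $\pi d/4$. Therefore

$$
4\sum_{k\in\mathbb Z}\eta_k^2=\frac{\pi^2d^2}{4}\,4^{-d}\binom{2d}{d}=\frac{\pi^{3/2}}4d^{3/2}+O(\sqrt d).
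$$

Using $\max w_j=O(d^{-1/2})$, $\sum w_j\lambda_j^2=1/d$ and $\sum w_j\lambda_j^4\le3/d^2$, we likewise get $\sum_{\mathbb Z}\xi_k^2=O(d^{1/2})$ and $\sum_{\mathbb Z}\zeta_k^2=O(d^{-1/2})$. By (B2) and the Cauchy–Schwarz inequality,

$$
\sum_{k\in\mathbb Z}|\xi_k|\le\Big(\sum_{k\in\mathbb Z}(\xi_k^2+d\,\zeta_k^2)\Big)^{1/2}\Big(\sum_{k\in\mathbb Z}\frac1{1+d\lambda_k^2}\Big)^{1/2}=O(\sqrt d).
$$

Outside $0\le k\le d$ we have $|\lambda_k|>1$, so

$$
4\sum_{k\notin[0,d]}\eta_k^2=\sum_{k\notin[0,d]}\frac{(1+2\xi_k)^2}{\lambda_k^2}=2\sum_{n\ge1}\Big(1+\frac{2n}d\Big)^{-2}+O(\sqrt d)=d+O(\sqrt d).
$$

Finally, (B2) turns (11) into

$$
a_d=\tfrac12+4\sum_k\eta_k^2+\sum_k(2\xi_k+4\xi_k^2),\qquad b_d=-1-\sum_k(6\xi_k+8\xi_k^2).
$$

Thus $a_d=\frac{\pi^{3/2}}4d^{3/2}-d+O(\sqrt d)$ and $b_d=O(\sqrt d)$.

## Appendix C: Hitting time for penetrating the concatenated HCs

We keep the $d$ loops at $f$, so that $\mathcal G=(2x-A/d)^{-1}$, and use (7) with $n=d$ and $\deg s=2d$. Constants may depend on $m$.

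### C.1 A recursion for the Green function

Put $\gamma_j^\pm=\mathcal G(f_j,f_j)\pm\mathcal G(f_j,s_j)$. Then $\gamma_0^\pm=g_0(y_0)\pm h_0(y_0)$ and $\gamma_m^\pm=\hat g\pm\hat h$.

The vertex $f_{j-1}$ separates the branch containing $f_j$ from the rest of the graph. For $v=f_{j-1}$, or $v$ outside this branch, the Krawtchouk recurrence gives $\mathcal G(f_j,v)=\mathcal G(f_{j-1},v)/P(y_j)$. The same holds on the side of $s$.

The Schur complement $\mathcal G(f_j,f_j)-\mathcal G(f_j,f_{j-1})^2/\mathcal G(f_{j-1},f_{j-1})$ is the Green function at $f_j$ with the row and column of $f_{j-1}$ deleted. It depends only on the branch, so it equals its value $g_0-h_0^2/g_0$ on a bare HC with parameter $y_j$. Since $h_0/g_0=1/P$,

$$
\gamma_j^\pm=g_0(y_j)\Big(1-\frac1{P(y_j)^{2}}\Big)+\frac{\gamma^\pm_{j-1}}{P(y_j)^2}.\tag{C1}
$$

By (17), $t_j:=1/g_0(y_j)=y_{j-1}+y_j-2x$. So (C1) also gives

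$$
\gamma_j^\pm=g_0(y_j)+h_0(y_j)^2\big(t_j^2\gamma^\pm_{j-1}-t_j\big),\qquad\hat h=h_0(y_0)\prod_{j=1}^m\big(t_jh_0(y_j)\big)^2.\tag{C2}
$$

### C.2 An estimate for the bare HC

Let $\omega(y)=1+(|y|+d^{-1/2})^{-1}$. We claim that for every real $y$, at least one of the two functions $\gamma=g_0\pm h_0$ satisfies

$$
|\gamma(y)|\le C\omega(y),\qquad|y(y\gamma(y)-1)|\le C.\tag{C3}
$$

Choose the parity class of $k\in\mathbb Z$ on which $|y-\lambda_k|\ge1/d$, and take the corresponding sign. For $i=0,1,2$ put $r_k=2w_k\lambda_k^i$. The sums $\sum r_k/(y-\lambda_k)$ over this class equal $\gamma$, $y\gamma-1$ and $y(y\gamma-1)$, respectively. It suffices to show that they are $O(d^{(1-i)/2})$.

The standard bound $w_k\le Cd^{-1/2}e^{-cd\lambda_k^2}$ and the identity $w_{k+1}-w_k=(w_{k+1}+w_k)\frac{d-2k-1}{d+1}$ give

$$
\sum|r_k|=O(d^{-i/2}),\qquad\max|r_k|=O(d^{-(i+1)/2}),\qquad\max|r_{k+1}-r_k|=O(d^{-(i+2)/2}).
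$$

The first bound handles the terms with $|y-\lambda_k|>d^{-1/2}$. In each of the remaining $O(\sqrt d)$ terms, replace $r_k$ by $r_{k_*}$, where $\lambda_{k_*}$ is the point of the class nearest to $y$. This costs $O(d^{-i/2})$ per term.

What is left is $r_{k_*}\sum1/(y-\lambda_k)$ over these terms. Ordered by decreasing modulus, the summands alternate in sign, so their sum has modulus at most $d$. The second bound now proves (C3).

### C.3 Propagating the estimate

Let $x\in[-1,1]$ avoid the finitely many singular points of the expressions above. Fix the sign for which (C3) holds at $y_0$, and put

$$
n_j=\max\{1,\ |\gamma_j|,\ |y_j(y_j\gamma_j-1)|\}.
$$

Then $|y_j\gamma_j-1|\le2n_j$ and $n_0\le C\omega(y_0)$. With $\delta=y_j-2x$,

$$
t_j^2\gamma_{j-1}-t_j=y_{j-1}(y_{j-1}\gamma_{j-1}-1)+\delta\,(2y_{j-1}\gamma_{j-1}-1)+\delta^2\gamma_{j-1}.
$$

This has modulus at most $C(1+y_j^2)\,n_{j-1}$. We deduce $n_j\le C\omega(y_j)^2n_{j-1}$ in three cases. Here $g_0,h_0,\omega$ are evaluated at $y_j$, and (C3) gives $\big||h_0|-|g_0|\big|\le C\omega$.

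- Let $|y_j|\ge2$. Then (9) gives $|g_0|\le1$, $|y_j(y_jg_0-1)|\le1$ and $|h_0|\le y_j^{-2}$. The last bound uses $\sum(-1)^kw_k=\sum(-1)^kw_k\lambda_k=0$. By (C2), $|\gamma_j-g_0|\le Cy_j^{-2}n_{j-1}$, so $n_j\le Cn_{j-1}$.
- Let $|y_j|<2$ and $|g_0|\le\omega$. Then $|h_0|\le C\omega$, and (C2) gives $n_j\le C\omega^2n_{j-1}$.
- Let $|y_j|<2$ and $|g_0|>\omega$. Write (C1) as $\gamma_j=(g_0^2-h_0^2)/g_0+(h_0/g_0)^2\gamma_{j-1}$. This gives $n_j\le C(\omega+n_{j-1})$.

Iterating, we obtain

$$
\min_\pm|\hat g\pm\hat h|\le C\,\omega(y_0)\prod_{j=1}^m\omega(y_j)^2 .\tag{C4}
$$

In particular, $\hat g+\hat h$ and $\hat g-\hat h$ have no common pole. The graph has an automorphism exchanging $s$ and $f$. So their residues at an eigenvalue $\lambda$ are $\frac14\|E_\lambda(e_f\pm e_s)\|^2$, where $E_\lambda$ is the spectral projection of $A/(2d)$. One of these vanishes, so every eigenvector has $u(s)=\pm u(f)$. Loops at $f$ do not affect solutions with $u(f)=0$, and (6) follows.

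### C.4 Upper bound

The zeros of $P$ are those of $g_0$. They cut the real line into open intervals $I_0,\dots,I_d$ with $\lambda_k\in I_k$. On $I_k$ we have $\omega\le C\omega(\lambda_k)$. The function $-Q/P$ is increasing there, because the zeros of $P$ and $Q$ interlace.

For $\mathbf k=(k_0,\dots,k_m)$, call $\{x:\ y_j(x)\in I_{k_j}\text{ for all }j\}$ a *cell*. By (17) and downward induction on $j$, a nonempty cell is an interval on which every $y_j$ is continuous and strictly increasing. The cells cover all but finitely many real $x$.

The first term of (C1) is regular on $I_{k_j}$, because $P(\lambda_{k_j})^2=1$. So inside a cell, $\hat g$ has a pole exactly where $y_0=\lambda_{k_0}$, which happens at most once. By (7) and interlacing, the closure of a cell contains a bounded number of zeros and poles of $g$.

On the part of a cell in $[-1,1]$, Eq. (C4) gives

$$
|\hat h|\le|\hat g|+C\Omega_{\mathbf k},\qquad\Omega_{\mathbf k}=\omega(\lambda_{k_0})\prod_{j=1}^m\omega(\lambda_{k_j})^2 .
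$$

At a zero of $g$ we have $\hat g=0$, and at a pole of $g$ we have $|1/\hat g|=1-x\le2$. By continuity and (7), each corresponding term of (5) is at most $C\Omega_{\mathbf k}^2$. Therefore

$$
\tau\le C\sum_k\omega(\lambda_k)^2\,\Big(\sum_k\omega(\lambda_k)^4\Big)^m\le C\,d^{3/2}\,d^{5m/2}.
$$

### C.5 Lower bound

Let $d$ be large, and choose $k_1,\dots,k_m$ with all $|\lambda_{k_j}|\le d^{-1/2}$. There are at least $c\,d^{m/2}$ such choices. The intervals $I_{k_j}$ are bounded, and $-Q/P$ runs from $-\infty$ to $\infty$ on each of them.

By downward induction, the conditions $y_j\in I_{k_j}$ for $1\le j\le m$ define an interval of $x$ on which $y_0$ increases through all of $\mathbb R$. Different choices give disjoint intervals. On each one, $\hat g$ has a pole whenever $y_0=\lambda_k$ with $0\le k\le d$, and a zero between consecutive poles. At least $c\sqrt d$ of these zeros have $|y_0|\le d^{-1/2}$.

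At such a zero, every $y_j$ is $O(d^{-1/2})$. Hence $x=\frac12+o(1)$ and $t_j=-1+o(1)$. Eq. (23) and Stirling's formula give $|h_0(y_j)|\ge c\sqrt d$ for $0\le j\le m$. By (C2), $\hat h^2\ge c\,d^{2m+1}$. Keeping only these terms in (5),

$$
\tau\ge c\,d^{(m+1)/2}\,d^{2m+1}=c\,d^{(5m+3)/2}.
$$

Together with Appendix C.4, this proves (20).
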